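\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}

\title[Sharp convergence to the flat slicing]{Sharp convergence of mean curvature flow to the flat slicing of de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider immortal mean curvature flows of spacelike graphs over a ball of radius $R$, lying in the region of non-negative time of the flat slicing of de Sitter space. Hershkovits and Senatore showed that such a flow converges to the flat slicing if $R$ is large and the mean curvature is bounded and non-negative. We prove convergence in every dimension, for every $R>1$, and with no assumption on the curvature. We also obtain the optimal exponential rate, with constants independent of the flow. For every $R\leq 1$ convergence can fail, even when the mean curvature is bounded and non-negative. Finally, we extend the convergence to spacetimes which are only asymptotic to de Sitter space, at an arbitrarily slow rate.
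\end{abstract}

\maketitle

\section{Introduction}

Since the work of Ecker and Huisken \cite{EH_interior}, it has been known that a graph moving by mean curvature flow (MCF) in Euclidean space can be controlled in a ball with no knowledge of its boundary values. In a Lorentzian manifold, where the flow was introduced in \cite{EH_lor} to construct slices of prescribed mean curvature, local control is more delicate, as the equation becomes singular when the graph approaches the light cone. Interior estimates in flat ambient spaces were obtained by Ecker \cite{Ecker} and by Lambert and Lotay \cite{LL}. Flows of noncompact hypersurfaces in curved spacetimes were studied, under global bounds on the initial data, in \cite{GV,Tam}.

\bigskip

This paper concerns local flows in de Sitter space. Let $n\geq 1$, let $B_R\subseteq\R^n$ be the closed ball of radius $R$ about the origin, and equip $\cN_R=B_R\times\R$ with the metric
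\begin{equation}\label{ds}
g=e^{2t}(dx_1^2+\dots+dx_n^2)-dt^2 .
\end{equation}
By a \emph{graphical mean curvature flow} in $\cN_R$ we mean a family of spacelike graphs $M_s=\{t=u(x,s)\}$, with $u$ smooth on $B_R\times[0,\infty)$, whose normal velocity is the mean curvature vector. No boundary condition is imposed. The model example is the flat slicing $\bar M_s=\{t=ns\}$. The maps $O_a(x,t)=(e^ax,t-a)$ are isometries of \eqref{ds}. Using them to recenter the flow at the point of $M_\lambda$ above $x_0$, one obtains the graph of
\begin{equation}\label{ulambda}
u^\lambda(x,s)=u\big(x_0+e^{-u(x_0,\lambda)}x,\lambda+s\big)-u(x_0,\lambda).
\end{equation}
We say that the flow \emph{converges to the flat slicing at $x_0$} if, as $\lambda\to\infty$,
\begin{equation}
u(x_0,\lambda)\to\infty\qquad\text{and}\qquad u^\lambda\to ns\quad\text{in }C^\infty_{\mathrm{loc}}(\R^n\times\R).
\end{equation}

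Hershkovits and Senatore \cite[Theorem 1.2]{HS} proved, for $n=3$ and some sufficiently large $R$, that every graphical flow in $\cN_R\cap\{t\geq0\}$ with bounded, non-negative mean curvature converges to the flat slicing at the origin. To our knowledge, this is the strongest previous result on the problem. Our main theorem removes both curvature assumptions and determines the radius and the rate.

\begin{theorem}[Main theorem]\label{main_thm}
Let $n\geq1$ and $R>1$. Every graphical mean curvature flow $(M_s)_{s\in[0,\infty)}$ in $\cN_R\cap\{t\geq0\}$ converges to the flat slicing at every $x_0$ with $|x_0|<R-1$. Moreover:
\begin{enumerate}[(a)]
\item $|u(x_0,s)-u(x_0,0)-ns|\leq C$ for every $s\geq0$.
\item For every compact $K\subseteq\R^n\times\R$ and every $k\geq 0$,
\[
\|u^\lambda-ns\|_{C^k(K)}\leq Ce^{-n\lambda}\qquad\text{for }\lambda\geq\lambda_0 .
\]
\item There is a smooth function $u_\infty$ on $\{|x|<R-1\}$ such that
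\[
u(\cdot,s)=ns+u_\infty+O(e^{-2ns})
\]
in every $C^k$ norm on compact subsets.
\end{enumerate}
The constants in (a) and (b) depend only on $n$, on $R-1-|x_0|$ and, in (b), on $k$ and $K$.
\end{theorem}

The constants do not depend on how close $M_0$ is to being null, nor on its height or curvature. By (b), the mean curvature above $x_0$ tends to $n$, so the assumptions of \cite{HS} hold there at late times as a consequence. The rates in (b) and (c) are attained (Remark \ref{rates}). The restrictions on $R$ and $x_0$ are optimal as well, even in the class of flows considered in \cite{HS}.

\begin{theorem}[Sharpness]\label{sharp_thm}
For every $n\geq1$ and $R>0$ there is a graphical mean curvature flow $(M_s)_{s\in[0,\infty)}$ in $\cN_R\cap\{t\geq0\}$, with bounded, non-negative mean curvature, which does not converge to the flat slicing at any $x_0$ with $|x_0|\geq R-1$. In particular, if $R\leq1$ it does so at no point.
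\end{theorem}

Geometrically, the past of the observer $\{x=x_0\}$ is the region $\{|x-x_0|<e^{-t}\}$, whose boundary is the observer's event horizon. The inequality $|x_0|<R-1$ says that the lateral boundary of $\cN_R\cap\{t\geq0\}$ lies strictly beyond this horizon. Thus the threshold is a causal one, although the flow propagates information at infinite speed.

\bigskip

The proof in \cite{HS} localizes the evolution equation of the gradient function, and the bound on the mean curvature is used to control a reaction term in that equation. We work with the height alone. The ingredients are (I) a two-point maximum principle, which turns height bounds into gradient bounds and uses the equation only where the graph is uniformly spacelike (Theorem \ref{grad_est}), (II) explicit barriers, which determine the height up to an additive constant (Proposition \ref{height_est}), and (III) a change of the flow time which brings $s=\infty$ to a finite, regular time.

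The two-point technique is that of Ishii and Lions \cite{IL}; see \cite{AC,PP} for parabolic versions. The principle that ellipticity is needed only along test functions underlies the small perturbation theorems of Savin \cite{Savin} and Wang \cite{Wang}. Hyperboloids are classical barriers in Minkowski space \cite{BS,Ecker}. The iteration of a height gain by means of the isometries $O_a$ is taken from \cite[Section 5]{HS}. The flow with fixed boundary also appears there, as a barrier; here a variant of it gives Theorem \ref{sharp_thm}.

\subsection*{Relation to the cosmic no hair conjecture}
In \cite{KS,CSV,CHSV}, mean curvature flow is used to probe expanding spacetimes with a positive cosmological constant. Such spacetimes are expected to approach de Sitter space, but not to contain an exact piece of it, as is assumed in \cite[Corollary 1.4]{HS}. Our method allows for this.

Set $\tau=e^{-t}$, so that \eqref{ds} becomes $\tau^{-2}\eta$ with $\eta=|dx|^2-d\tau^2$, and $\cN_R\cap\{t\geq0\}$ becomes $B_R\times(0,1]$. We call a smooth Lorentzian metric $g=\tau^{-2}\hat g$ on this cylinder \emph{asymptotically de Sitter} if
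\begin{enumerate}[(i)]
\item $\hat g$ extends continuously to $\tau=0$, where it has the form $\gamma_{ij}(x)dx_idx_j-d\tau^2$, normalized by $\gamma_{ij}(0)=\delta_{ij}$, and
\item for every $k\geq1$, $\tau^k|\p^k\hat g|\to0$ uniformly as $\tau\to0$.
\end{enumerate}
Here $\p$ and $|\cdot|$ are the Euclidean derivative and norm in the coordinates $(x,\tau)$. We assume no rate of decay, no field equation and no energy condition.

\begin{theorem}[Asymptotically de Sitter version]\label{asymp_thm}
For every $n\geq1$ and $R>1$ there is $\eps_0>0$ with the following property. Let $g=\tau^{-2}\hat g$ be an asymptotically de Sitter metric on $\cN_R\cap\{t\geq0\}$ with
\begin{equation}\label{small}
|\hat g-\eta|+\tau|\p\hat g|\leq\eps_0 .
\end{equation}
Then every graphical mean curvature flow $(M_s)_{s\in[0,\infty)}$ in $(\cN_R\cap\{t\geq0\},g)$ converges to the flat slicing at the origin.
\end{theorem}

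\begin{remark}
Every asymptotically de Sitter metric satisfies \eqref{small} on $\cN_R\cap\{t\geq0\}$ after applying $O_a$ with $a$ large. In particular, the theorem applies near each point of a smooth conformal boundary $\{\tau=0\}$ on which $\hat g^{-1}(d\tau,d\tau)=-1$: take $x$ constant along the gradient lines of $\tau$. This includes Friedrich's perturbations of de Sitter space \cite{Friedrich}. Some condition like \eqref{small} is needed. Indeed, if $g=f(t)^2|dx|^2-dt^2$ with $f=e^t$ for large $t$ and $f'(1)=0$, then the slice $\{t=1\}$ is a static flow, whatever $R$ is.
\end{remark}

\begin{corollary}\label{cosmo_cor}
Let $(M_s)_{s\in[0,\infty)}$ be a mean curvature flow of spacelike Cauchy hypersurfaces in a globally hyperbolic spacetime $\tilde\cN$. Let $\iota$ be an isometric embedding into $\tilde\cN$, preserving dimension and time orientation, of a cylinder as in Theorem \ref{asymp_thm}. If $\iota(\{t=0\})$ lies in the causal past of every $M_s$, then $\iota^{-1}(M_s)$ converges to the flat slicing at the origin.
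\end{corollary}

Indeed, the curves $t\mapsto\iota(x,t)$ are timelike and of infinite length, hence future inextendible. Each therefore meets $M_s$ exactly once, and transversally, so $\iota^{-1}(M_s)$ is graphical. For a mean convex flow of compact hypersurfaces, such as the one in \cite[Corollary 1.4]{HS}, the last hypothesis need only be checked at $s=0$.

These results do not prove the cosmic no hair conjecture, as the asymptotics of the metric are assumed. They show that where those asymptotics hold, a flow which has entered the asymptotic region finds the flat slicing.

\section{Preliminaries and notation}

We use the coordinates $(x,\tau)$ throughout, and describe $M_s$ as the graph of
\[
w=e^{-u}.
\]
Future infinity is $\{\tau=0\}$, and $O_a$ is the dilation by $e^a$. We write $Dw=(w_i)$ and $D^2w=(w_{ij})$ for Euclidean spatial derivatives, and sum over repeated indices. All constants may depend on $n$.

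\subsection*{Flows in almost de Sitter metrics}
Let $0\leq\eps\leq1/4$, let $B$ be a closed ball and let $I$ be an interval. A smooth function $w:B\times I\to(0,\infty)$ is an \emph{$\eps$-flow} if its graphs are spacelike and move by mean curvature with respect to a metric $\tau^{-2}\hat g$ which is defined on a cylinder $B\times(0,\tau_0]$ containing them, and which satisfies
\begin{equation}
|\hat g-\eta|+\tau|\p\hat g|\leq\eps
\end{equation}
there. A $0$-flow is thus a flow in de Sitter space. If $w$ is an $\eps$-flow, so is every restriction of a rescaling
\begin{equation}\label{rescale}
(x,s)\mapsto \ell^{-1}w(x_0+\ell x,s_0+s),\qquad \ell>0.
\end{equation}
Since the graphs are spacelike, we have $(1-\eps)|Dw|^2\leq1+\eps$, and so
\begin{equation}\label{lip}
|Dw|\leq1+2\eps\leq 2 .
\end{equation}

\subsection*{Parabolic estimates}
We use the following standard facts about smooth solutions on a cylinder \cite[Chapters IV, VII, VIII, XII]{Lieberman}. An interior bound means one that holds at a given distance from the parabolic boundary, uniformly up to the final time.
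\begin{enumerate}[(P1)]
\item Let $f_s=A^{ij}(x,s,f,Df)f_{ij}+E(x,s,f,Df)$, where $(x,s,f,Df)$ stays in a compact set near which $A$ and $E$ are smooth and $A$ is positive definite. Then all derivatives of $f$ have interior bounds, depending only on that set, the ellipticity and the $C^k$ norms of $A$ and $E$. With smooth Dirichlet data the bounds hold up to the lateral boundary, and the solution can be continued in time.
\item Let $f$ be a bounded solution of a uniformly parabolic equation $f_s=A^{ij}(x,s)f_{ij}$. Then $f$ has an interior H\"older bound, depending only on $\sup|f|$ and the ellipticity (Krylov--Safonov). Also, $Df$ has an interior bound which depends in addition on a modulus of continuity of $A$ (the $W^{2,1}_p$ estimate with $p>n+2$).
\end{enumerate}

\section{Evolution equations}

\subsection*{Graph evolution}
For $|p|<1$, and for smooth real valued $\phi$ with $|D\phi|<1$, set
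\begin{equation}
a^{ij}(p)=\delta_{ij}+\frac{p_ip_j}{1-|p|^2},\qquad \cL\phi=\phi_s-\phi^2a^{ij}(D\phi)\phi_{ij}+n\phi .
\end{equation}

\begin{lemma}[Evolution of $w$]\label{evol_lemma}
An $\eps$-flow satisfies
\begin{equation}\label{w_eq}
w_s=w^2G^{ij}(x,w,Dw)w_{ij}-wN(x,w,Dw),
\end{equation}
where $G$ is a universal smooth function of $(\hat g,p)$, and $N$ is one of $(\hat g,\tau\p\hat g,p)$. If $\mu\in(0,1)$, $|p|\leq1-\mu$ and $\eps$ is small in terms of $\mu$, then
\begin{equation}\label{coeff}
|G-a(p)|+\tau|\p_{(x,\tau)}G|+|N-n|\leq C(\mu)\eps,\qquad|\p_pG|\leq C(\mu).
\end{equation}
In de Sitter space the equation is $\cL w=0$, and with $v=(1-|Dw|^2)^{-1/2}$ the mean curvature with respect to the future normal is
\begin{equation}\label{H_eq}
H=-\frac{vw_s}{w}=nv-w\operatorname{div}(vDw).
\end{equation}
\end{lemma}

\begin{proof}
The function $F=\tau-w(x,s)$ vanishes on $M_s$. With $\nu$ the future unit normal, we therefore have
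\[
0=F_s+H\nu F,\qquad 0=\Delta_{M_s}F=\operatorname{tr}_{M_s}\operatorname{Hess}_gF+H\nu F,
\]
so $w_s=-\operatorname{tr}_{M_s}\operatorname{Hess}_gF$. Let $E_i=\p_i+w_i\p_\tau$, let $G^{ij}$ be the inverse of $\hat g(E_i,E_j)$, and let $\hat\Gamma$ denote the Christoffel symbols of $\hat g$. Since $dF(E_i)=0$, the formula for a conformal change gives
\[
\operatorname{Hess}_gF(E_i,E_j)=-w_{ij}-dF\big(\hat\Gamma(E_i,E_j)\big)-\tau^{-1}\hat g^{-1}(d\tau,dF)\,\hat g(E_i,E_j).
\]
Contracting with $w^2G^{ij}$ yields \eqref{w_eq}, with
\[
N=-n\hat g^{-1}(d\tau,dF)-\tau G^{ij}dF\big(\hat\Gamma(E_i,E_j)\big).
\]
For $\hat g=\eta$ we get $G=a(p)$ and $N=n$, and \eqref{coeff} follows by smooth dependence. Finally, in de Sitter space the normal component of $u_s\p_t$ is $vu_s\nu$, and $\operatorname{div}(vDw)=va^{ij}w_{ij}$. This gives \eqref{H_eq}.
\end{proof}

\subsection*{Barrier evolution}
Our barriers are built from $\rho=\sqrt{\alpha^2+\theta^2|x|^2}$, where $\alpha>0$ and $0<\theta\leq1$. We have $|D\rho|=\theta^2|x|/\rho<1$. The radial eigenvalue of $D^2\rho$ is $\theta^2\alpha^2/\rho^3$, and the other eigenvalues are $\theta^2/\rho$. Hence
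\begin{equation}\label{rho_eq}
a^{ij}(D\rho)\rho_{ij}=\frac{\theta^2}{\rho}(n-1+\chi),\qquad \chi=\frac{\alpha^2}{\alpha^2+\theta^2(1-\theta^2)|x|^2}.
\end{equation}

\begin{lemma}[Hyperboloids]\label{hyp_lemma}
Let $\rho=\sqrt{\alpha(s)^2+|x|^2}$, with $\alpha>0$.
\begin{enumerate}[(i)]
\item If $b=b_0e^{ns}$ and $\alpha^2-b^2$ is constant, then $\cL(b\pm\rho)=0$.
\item If $\beta>0$ is constant and $\alpha=\beta+z(s)$, where $z>0$ and $ze^{z/\beta}e^{ns}$ is constant, then $\cL(\rho-\beta)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any function $b(s)$, \eqref{rho_eq} with $\theta=1$ gives
\[
\cL(b\pm\rho)=b'-nb\pm\frac{\alpha\alpha'-nb^2}{\rho},
\]
which proves (i). In case (ii) we have $\alpha\alpha'=-n\beta z$, so $\rho\,\cL(\rho-\beta)=n\beta(\rho-\alpha)\geq0$.
\end{proof}

The next barrier can start arbitrarily close to a light cone, and becomes uniformly spacelike at a definite rate.

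\begin{lemma}[Opening cones]\label{cone_lemma}
Let $k=k_0e^{2ns}$ and $\theta=\theta_0e^{-s}$, where $k_0>0$ and $0<\theta_0<1$. Then for $s\geq0$ the function
\[
\phi=k+\sqrt{nk^2(1-\theta^2)+\theta^2|x|^2}
\]
satisfies $\cL\phi\geq0$ and $k+\theta|x|\leq\phi\leq(1+\sqrt n)k+\theta|x|$.
\end{lemma}

\begin{proof}
The bounds on $\phi$ are immediate. Write $\phi=k+\rho$, with $\alpha^2=nk^2(1-\theta^2)$. The denominator of $\chi$ is at least $(1-\theta^2)\rho^2$ and $\chi\leq1$, so $\chi\leq\sqrt\chi\leq\sqrt nk/\rho$. By \eqref{rho_eq},
\[
\phi^2a^{ij}\phi_{ij}\leq\Big(\rho+2k+\frac{k^2}{\rho}\Big)(n-1+\chi)\leq(n-1)\rho+(2n+\sqrt n)k+\frac{nk^2}{\rho}.
\]
On the other hand $\alpha\alpha'=nk^2\big(2n(1-\theta^2)+\theta^2\big)\geq nk^2$, so
\[
\phi_s+n\phi=3nk+n\rho+\frac{\alpha\alpha'-\theta^2|x|^2}{\rho}\geq(n-1)\rho+3nk+\frac{nk^2}{\rho}.
\]
Subtracting, we get $\cL\phi\geq(n-\sqrt n)k\geq0$.
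\end{proof}

\begin{remark}\label{rates}
Let $P=1+|x|^2$. By Lemma \ref{hyp_lemma}(i), $w=\sqrt{\beta^2e^{2ns}+P}-\beta e^{ns}$ is a flow in de Sitter space, and $w\leq1$ on $B_R$ if $\beta$ is large. Here
\[
u=ns-\log\frac{P}{2\beta}+\frac{P}{4\beta^2}e^{-2ns}+O(e^{-4ns}),
\]
and $|Du^\lambda(0,0)|$ is comparable to $e^{-n\lambda}$ when $x_0\neq0$. So neither rate in Theorem \ref{main_thm} can be improved, and $u_\infty$ need not be constant.
\end{remark}

\section{Gradient estimates}

We first show that a flow which stays in a slab over a large ball becomes uniformly spacelike at the center.

\begin{theorem}[Gradient estimate]\label{grad_est}
For every $c\in(0,1)$ and $T>0$ there is $\eps>0$ such that every $\eps$-flow on $B_{1/\eps}\times[0,T]$ with $c\leq w\leq1$ satisfies
\[
|Dw(0,T)|\leq e^{-T/2}.
\]
\end{theorem}

\begin{proof}
Fix $\mu\in(0,1/4]$ so small that
\begin{equation}\label{mu_choice}
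\frac{3\mu}{T}\leq\frac18e^{-T/2}c^2\sqrt\mu .
\end{equation}
Below, $C$ denotes constants depending only on $n,c,T,\mu$, and $\eps$ is taken small in terms of these quantities. For $r\geq0$ let
\[
\psi(r)=(1-2\mu)r+\mu^{3/2}\big(1-e^{-r/\sqrt\mu}\big).
\]
Then $\frac12\leq1-2\mu\leq\psi'\leq1-\mu$ and $\psi''=-\sqrt\mu\, e^{-r/\sqrt\mu}$. As $z+e^{-z}\geq1$ for all $z$,
\begin{equation}\label{psi_ineq}
\frac{\psi}{2}-c^2\psi''\geq\frac r4+c^2\sqrt\mu\, e^{-r/\sqrt\mu}\geq\frac{c^2\sqrt\mu}{4}.
\end{equation}
Set $\theta(s)=e^{-s/2}$ and, for $x,y\in B_{1/\eps}$,
\[
\Phi(x,y,s)=w(x,s)-w(y,s)-\theta(s)\psi(|x-y|)-3\mu\Big(1-\frac sT\Big)-4\eps^2|x|^2 .
\]
It suffices to show that $\Phi\leq0$, since then $w(0,T)-w(y,T)\leq e^{-T/2}|y|$ for all $y$.

Suppose instead that $\Phi$ has a positive maximum at $(x,y,s)$. We suppress $s$ from the notation, and write $r=|x-y|$ and $h=w(x)-w(y)$. By \eqref{lip},
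\begin{equation}\label{h_bounds}
\theta\psi(r)+4\eps^2|x|^2<h\leq\min\{1,(1+2\eps)r\}.
\end{equation}
Thus $0<r\leq2e^{T/2}$ and $|x|<1/(2\eps)$, so $x$ and $y$ are distinct interior points. Moreover $\psi(r)\geq(1-2\mu-2\eps)h$, so $h-\psi(r)\leq2\mu+2\eps<3\mu$. This rules out $s=0$.

Let $e=(x-y)/r$, and denote by $\xi^\perp$ the component of a vector $\xi$ orthogonal to $e$. At the maximum we have
\begin{gather}
q:=Dw(y)=\theta\psi'e,\qquad p:=Dw(x)=q+8\eps^2x,\label{first}\\
0\leq w_s(x)-w_s(y)+\frac{\theta\psi}{2}+\frac{3\mu}{T},\label{time}
\end{gather}
and, for all $\xi,\zeta\in\R^n$,
\begin{multline}\label{second}
D^2w(x)(\xi,\xi)-D^2w(y)(\zeta,\zeta)\\
\leq\theta\psi''\langle\xi-\zeta,e\rangle^2+\frac{\theta\psi'}{r}|(\xi-\zeta)^\perp|^2+8\eps^2|\xi|^2 .
\end{multline}
By \eqref{h_bounds} and \eqref{first}, $|q|\leq1-\mu$ and $|p-q|\leq4\eps\sqrt h\leq C\eps\sqrt r$. In particular $|p|\leq1-\mu/2$, so \eqref{coeff} applies along the segment joining $(x,w(x),p)$ to $(y,w(y),q)$, on which $\tau\geq c$. Since $r\leq C$, the positive square roots
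\[
S_x=G(x,w(x),p)^{1/2},\qquad S_y=G(y,w(y),q)^{1/2},\qquad S_0=a(q)^{1/2}
\]
therefore satisfy
\begin{equation}\label{roots}
|S_x-S_0|+|S_y-S_0|\leq C\eps,\qquad|S_x-S_y|\leq C\eps\sqrt r .
\end{equation}
Note that $S_0\geq\mathrm{Id}$, and that $(S_0f)^\perp=f^\perp$ for every $f$, as $q$ is parallel to $e$.

Choose an orthonormal basis $f_1,\dots,f_n$ such that $S_yf_1$ is a positive multiple of $e$. This multiple is at least $1-C\eps$. We apply \eqref{second} to $n$ pairs of vectors. The first is $\xi=w(x)S_xf_1$, $\zeta=-w(y)S_yf_1$. By \eqref{roots},
\[
\langle\xi-\zeta,e\rangle\geq2c-C\eps\geq c,\qquad|(\xi-\zeta)^\perp|\leq C\eps\sqrt r,
\]
so the right hand side of \eqref{second} is at most $c^2\theta\psi''+C\eps$. The other pairs are $\xi=w(x)S_xf_i$, $\zeta=w(y)S_yf_i$ with $i\geq2$. For these,
\[
\xi-\zeta=hS_xf_i+w(y)(S_x-S_y)f_i,\qquad\text{so}\qquad|(\xi-\zeta)^\perp|\leq h+C\eps\sqrt r .
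\]
Since $\psi''<0$ and $\theta\psi'\leq1$, the right hand side of \eqref{second} is now at most $h^2/r+C\eps\leq h+C\eps$, by \eqref{h_bounds}. Adding the $n$ inequalities, we obtain
\[
(w^2G^{ij}w_{ij})(x)-(w^2G^{ij}w_{ij})(y)\leq c^2\theta\psi''+(n-1)h+C\eps .
\]
The last term of \eqref{w_eq} contributes at most $-nh+C\eps$ to $w_s(x)-w_s(y)$. As $h>\theta\psi$, \eqref{time} and \eqref{psi_ineq} give
\[
0\leq\theta\Big(c^2\psi''-\frac\psi2\Big)+\frac{3\mu}{T}+C\eps\leq-\frac14e^{-T/2}c^2\sqrt\mu+\frac{3\mu}{T}+C\eps .
\]
For small $\eps$ this contradicts \eqref{mu_choice}.
\end{proof}

When $w$ decays like $e^{-ns}$, the large ball is provided by the expansion of the metric.

\begin{theorem}[Flatness estimate]\label{flat_est}
For every $\Lambda\geq1$ and $\theta\in(0,1)$ there are $S=S(\Lambda,\theta)<\infty$ and $\eps=\eps(\Lambda,\theta)>0$ with the following property. If $T\geq S$ and $w$ is an $\eps$-flow on $B_1\times[0,T]$ with
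\begin{equation}\label{pinched}
\Lambda^{-1}\leq e^{ns}w\leq\Lambda,
\end{equation}
then $|Dw|\leq\theta$ on $B_{1/2}\times[S,T]$.
\end{theorem}

\begin{proof}
Let $T_0=2\log(1/\theta)$ and $c=\Lambda^{-2}e^{-nT_0}$, and take $\eps$ from Theorem \ref{grad_est} for $c$ and $T_0$. Choose $S\geq T_0$ with $\Lambda e^{-n(S-T_0)}\leq\eps/2$. Given $(x_0,s_0)\in B_{1/2}\times[S,T]$, let $\ell=\Lambda e^{-n(s_0-T_0)}$. The $\eps$-flow $\ell^{-1}w(x_0+\ell x,s_0-T_0+s)$ is defined on $B_{1/\eps}\times[0,T_0]$ and takes values in $[c,1]$ there. Hence $|Dw(x_0,s_0)|\leq e^{-T_0/2}=\theta$.
\end{proof}

\section{Barriers}

It remains to obtain \eqref{pinched}. The next lemma lets us use the de Sitter barriers for $\eps$-flows.

\begin{lemma}[Comparison]\label{comparison}
For every $\Lambda,T<\infty$ and $\kappa\in(0,1)$ there is $\eps>0$ with the following property. Let $w$ be an $\eps$-flow on $B\times[0,T]$, and let $\phi$ be a smooth function with $|\phi|+|D^2\phi|\leq\Lambda$ and $|D\phi|\leq1-\Lambda^{-1}$.
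\begin{enumerate}[(i)]
\item If $\cL\phi\geq0$, and $w\leq\phi+\eps$ on the parabolic boundary, then $w\leq\phi+\kappa$.
\item If $\cL\phi\leq0$, and $w\geq\phi-\eps$ on the parabolic boundary, then $w\geq\phi-\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $\tilde\phi=\phi+\kappa e^{K(s-T)}$ with $K>0$. Then $\cL\tilde\phi\geq(K-C(\Lambda))\kappa e^{K(s-T)}$, so $\cL\tilde\phi\geq\kappa e^{-KT}$ for a suitable $K=K(\Lambda)$. If $\eps<\kappa e^{-KT}$, then $w<\tilde\phi$ on the parabolic boundary. At a first point where $w=\tilde\phi$ we would have $Dw=D\phi$, $D^2w\leq D^2\phi$ and $w_s\geq\tilde\phi_s$. By \eqref{w_eq} and \eqref{coeff}, this gives $\cL\tilde\phi\leq C(\Lambda)\eps$ there, which is impossible for small $\eps$. For (ii), argue in the same way with $\phi-\kappa e^{K(s-T)}$.
\end{proof}

\begin{proposition}[Height estimate]\label{height_est}
For every $R>1$ there is $C_R\geq1$ with the following property. Given $T<\infty$ and $\delta>0$, there is $\eps=\eps(R,T,\delta)>0$ such that every $\eps$-flow on $B_R\times[0,\infty)$ with $w\leq1$ satisfies
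\begin{equation}\label{height}
\tfrac18\,w(0,0)\leq e^{ns}w(0,s)\leq C_R\big(w(0,0)+\delta\big)\qquad\text{for }0\leq s\leq T.
\end{equation}
For $0$-flows, \eqref{height} holds with $\delta=0$ for all $s\geq0$.
\end{proposition}

\begin{proof}
The last assertion follows from the first, on letting $\delta\to0$ and $T\to\infty$. Write $m=w(0,0)\leq1$.

For the lower bound, consider $\tilde w(x,s)=m^{-1}w(mx,s)$ on $B_1\times[0,T]$, and
\[
\phi_0=2e^{ns}-\sqrt{4e^{2ns}-1+|x|^2}.
\]
By Lemma \ref{hyp_lemma}(i), $\cL\phi_0=0$. On $\p B_1$ we have $\phi_0=0<\tilde w$, and by \eqref{lip},
\[
\phi_0(x,0)\leq1-|x|\leq\tilde w(x,0)+2\eps\qquad\text{on }B_1 .
\]
Since $\phi_0(0,s)\geq\frac14e^{-ns}$, Lemma \ref{comparison} with $\kappa=\frac18e^{-nT}$ gives $\tilde w(0,s)\geq\frac18e^{-ns}$ if $\eps$ is small.

For the upper bound, set $\mu=R^{-1/2}<1$ and $s_1=\frac12\log R$. We may assume that $\delta\leq1-\mu$ and $T>s_1$. Put $M=m+\delta\in[\delta,2]$. The two barriers below satisfy the bounds required in Lemma \ref{comparison} with $\Lambda$ depending only on $R,T,\delta$, and not on $m$.

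First let $\phi_1$ be the function of Lemma \ref{cone_lemma} with $k_0=m+\delta R$ and $\theta_0=1-\delta$. On $B_R$,
\[
\phi_1(x,0)\geq m+|x|\geq w(x,0)-2\eps R .
\]
For $s\leq s_1$ we have $\theta(s)\geq1/R$, so $\phi_1\geq1\geq w$ on $\p B_R$. If $\eps$ is small, Lemma \ref{comparison} gives $w\leq\phi_1+\delta$ on $B_R\times[0,s_1]$. Hence, for some $C_1=C_1(R)$,
\begin{equation}\label{after_cone}
w(x,s)\leq C_1M+e^{-s}|x|\qquad\text{on }B_R\times[0,s_1].
\end{equation}

Next, for $s\geq s_1$ let $\phi_2=\sqrt{(\beta+z(s))^2+|x|^2}-\beta$ be as in Lemma \ref{hyp_lemma}(ii), with
\[
\beta=\frac{R-1}{2}M,\qquad\beta+z(s_1)=\frac{\beta+C_1M}{\sqrt{1-\mu^2}} .
\]
On $\p B_R$ we have $\phi_2\geq R-\beta\geq1\geq w$. By the Cauchy--Schwarz inequality and \eqref{after_cone},
\[
\phi_2(x,s_1)\geq\sqrt{1-\mu^2}\,\big(\beta+z(s_1)\big)+\mu|x|-\beta=C_1M+\mu|x|\geq w(x,s_1).
\]
If $\eps$ is small, Lemma \ref{comparison} gives $w(0,s)\leq z(s)+\delta e^{-nT}$ for $s\in[s_1,T]$. The ratios $z(s_1)/M$ and $z(s_1)/\beta$ depend only on $n$ and $R$, so
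\[
z(s)\leq z(s_1)e^{z(s_1)/\beta}e^{-n(s-s_1)}\leq C(R)Me^{-ns}.
\]
Together with \eqref{after_cone} at $x=0$, this proves the upper bound.
\end{proof}

We also construct the flow that will give Theorem \ref{sharp_thm}.

\begin{proposition}[Flow with fixed boundary]\label{fixed_bdry}
For every $R>0$ there is a $0$-flow on $B_R\times[0,\infty)$ with bounded, non-negative mean curvature, such that $w\leq1$ everywhere and $w=1$ on $\p B_R\times[0,\infty)$.
\end{proposition}

\begin{proof}
Choose a smooth $f:[-1,\infty)\to[1,\infty)$ with $0\leq-f'\leq nf$, such that $f'=-nf$ near $s=-1$ and $f=1$ for $s\geq0$. Consider the problem $\cL w=0$ for $s\geq-1$, with $w=f(s)$ on the parabolic boundary. Near $s=-1$ it is solved by $w=f(s)$. Let $[-1,T)$ be the maximal interval on which a smooth, positive, spacelike solution exists. By uniqueness $w$ is a function of $r=|x|$ and $s$, and by the comparison principle
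\begin{equation}\label{dir_height}
f(-1)e^{-n(s+1)}\leq w\leq f(s).
\end{equation}
In particular $w_r\geq0$ on $\p B_R$. Both $w_s$ and $\p_1w$ solve the linearized equation. The maximum principle, applied on $B_R$ and on $B_R\cap\{x_1\geq0\}$ respectively, shows that $w_s\leq0$ and $w_r\geq0$.

By \eqref{H_eq}, $H\geq0$. In terms of $q=vw_r\geq0$, for which $v=\sqrt{1+q^2}$, this reads
\[
q_r+\frac{n-1}{r}q\leq\frac{n\sqrt{1+q^2}}{w}.
\]
As $q=0$ at $r=0$, it follows that $q\leq\sinh\big(nR/\min w(\cdot,s)\big)$. In view of \eqref{dir_height}, on bounded time intervals $w$ stays away from $0$ and $|Dw|$ stays away from $1$. Hence $T=\infty$, by (P1).

For $s\geq0$ we have $H=0$ on the boundary. Since $\mathrm{Ric}(\nu,\nu)=-n$, the evolution equation of the mean curvature \cite[Section 3]{EH_lor} is
\[
\Big(\frac{d}{ds}-\Delta\Big)H=H(n-|A|^2)\leq H\Big(n-\frac{H^2}{n}\Big),
\]
where $A$ is the second fundamental form. The maximum principle gives $H\leq\max\{n,\max_{M_0}H\}$ for $s\geq0$.
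\end{proof}

\section{Proof of the main theorems}

In terms of $w$, the rescaling \eqref{ulambda} is
\begin{equation}\label{wlambda}
w^\lambda(x,s):=e^{-u^\lambda(x,s)}=\frac{w\big(x_0+w(x_0,\lambda)x,\lambda+s\big)}{w(x_0,\lambda)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main_thm}]
We first use the height estimate to reach the setting of the flatness estimate. We then show that $e^{ns}w$ is a smooth function of $x$ and $e^{-2ns}$, up to $s=\infty$.

Let $d=R-1-|x_0|$. After translating and restricting the flow, we may assume that $x_0=0$ and $R=1+d$. Part (a) is then Proposition \ref{height_est}. Let $m=w(0,0)\leq1$ and $r=\frac m2\min\{d,1\}$. If $|y|\leq r$, then $m/2\leq w(y,0)\leq3m/2$, and the ball of radius $1+d/2$ about $y$ lies in $B_R$. Applying Proposition \ref{height_est} on these balls, we find that
\[
\tilde w(x,s)=r^{-1}w(rx,s)
\]
satisfies \eqref{pinched} on $B_1\times[0,\infty)$ with $\Lambda=\Lambda(d)$. All the bounds on $\tilde w$ below depend only on $n$, $d$ and the displayed parameters. By Theorem \ref{flat_est}, for every $\theta\in(0,1)$,
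\begin{equation}\label{grad_small}
|D\tilde w|\leq\theta\qquad\text{on }B_{1/2}\times[S(\theta),\infty).
\end{equation}

Let $S_0=S(1/2)$, and set
\[
\sigma=\sigma(s)=-\frac{e^{-2ns}}{2n},\qquad W(x,\sigma)=e^{ns}\tilde w(x,s)\in[\Lambda^{-1},\Lambda].
\]
The equation $\cL\tilde w=0$ becomes
\begin{equation}\label{W_eq}
W_\sigma=W^2a^{ij}(D\tilde w)W_{ij}=W^2\Big(\delta_{ij}-\frac{2n\sigma W_iW_j}{1+2n\sigma|DW|^2}\Big)W_{ij}.
\end{equation}
Consider the nested cylinders $Q_j=B_{1/(2+j)}\times[\sigma(S_0+j),0)$. On $Q_0$ we have $1+2n\sigma|DW|^2=1-|D\tilde w|^2\geq3/4$, so \eqref{W_eq} is uniformly parabolic. By (P2), $W$ has a H\"older bound on $Q_1$.

The matrix $a(D\tilde w)$ also has a controlled modulus of continuity in $(x,\sigma)$ on $Q_1$. Indeed, for each $\theta\leq1/2$ it is within $2\theta^2$ of the identity where $s\geq S(\theta)$, by \eqref{grad_small}. Where $s\leq S(\theta)+1$ it has a Lipschitz bound depending on $\theta$, by (P1). Thus (P2) bounds $DW$ on $Q_2$. The coefficients on the right of \eqref{W_eq} are smooth in $(\sigma,W,DW)$ across $\sigma=0$, so (P1) bounds all derivatives of $W$ on $Q_3$.

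Consequently $U=-\log W$ extends smoothly to the closure of $Q_3$, with $C^k$ norms depending only on $n,d,k$. Since
\[
u(rx,s)=ns-\log r+U(x,\sigma(s)),
\]
part (c) holds near $x_0$, with $u_\infty(rx)=U(x,0)-\log r$. As $x_0$ was arbitrary, this proves (c). Finally,
\[
u^\lambda(x,s)-ns=U\big(e^{-n\lambda}W(0,\sigma(\lambda))\,x,\ e^{-2ns}\sigma(\lambda)\big)-U(0,\sigma(\lambda)),
\]
which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp_thm}]
Take the flow of Proposition \ref{fixed_bdry}. Since $w=1$ on $\p B_R$ and $|Dw|<1$,
\[
w(x,s)\geq|x|-(R-1).
\]
If $|x_0|>R-1$, this shows that $u(x_0,\cdot)$ is bounded. If $|x_0|=R-1$, write $x_0=|x_0|e$ with $|e|=1$. Then $w(x_0+ye,s)\geq y$ for $0\leq y\leq1$, so \eqref{wlambda} gives $w^\lambda(2e,0)\geq2$ whenever this quantity is defined. Convergence to the flat slicing would require $w^\lambda(2e,0)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymp_thm}]
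Without a rate of decay for the metric, $u-ns$ need not be bounded, and the height estimate is available only on finite time intervals. We iterate it to find scales at which it can be restarted. Call $\rho\leq\frac14$ \emph{admissible at time $s$} if
\[
w\leq\rho\qquad\text{on }B_{4\rho}\times[s,\infty).
\]

\emph{Step 1: there is an admissible scale.} Let $R'=(1+R)/2$ and $d=\min\{1,(R-1)/2\}$, and choose $s_0$ with $2C_{R'}e^{-ns_0}\leq d/4$. Assume $\eps_0\leq\eps(R',s_0,1)$. We apply Proposition \ref{height_est} on balls of radius $R'$ centered in $B_d$, starting at arbitrary times. It shows that $\rho_0=d/4$ is admissible at time $s_0$.

\medskip

\emph{Step 2: admissible scales become comparable to $w(0,s)$.} Let $C_*$ be the constant of Proposition \ref{height_est} for radius $2$. Define $T$ by $C_*e^{-nT}=\frac1{12}$, let $c=\frac18e^{-2nT}$, and assume $\eps_0\leq\eps(2,2T,c)$. This completes the choice of $\eps_0$. Suppose that $\rho$ is admissible at time $s'$ and that $|y|\leq2\rho$. Applying Proposition \ref{height_est} to $\rho^{-1}w(y+\rho x,s'+s)$ gives
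\begin{align}
w(y,s'+T)&\leq\tfrac1{12}\big(w(y,s')+c\rho\big),\label{step_up}\\
w(y,s'+s)&\geq c\,w(y,s')\qquad\text{for }0\leq s\leq2T.\label{step_low}
\end{align}
Define
\[
s_k=s_0+kT,\qquad m_k=\sup_{s\geq s_k}w(0,s),\qquad\rho_{k+1}=\tfrac12\max\{m_k,c\rho_k\}.
\]
We claim that $\rho_k$ is admissible at time $s_k$. If this holds for $k$, then $m_k\leq\rho_k$, so $\rho_{k+1}\leq\rho_k/2$. For $|y|\leq4\rho_{k+1}$ and $s'\geq s_k$, \eqref{lip} gives $w(y,s')\leq m_k+2|y|\leq10\rho_{k+1}$. Since $c\rho_k\leq2\rho_{k+1}$, \eqref{step_up} yields $w(y,s'+T)\leq\rho_{k+1}$, and the claim follows by induction. In particular $m_k\leq2^{-k}\rho_0$, so $u(0,s)\to\infty$.

By \eqref{step_low} we have $m_{k+1}\geq cm_k$, and therefore
\[
\frac{\rho_{k+1}}{m_{k+1}}\leq\max\Big\{\frac1{2c},\ \frac12\,\frac{\rho_k}{m_k}\Big\}.
\]
Hence $2c\rho_k\leq m_k$ for all large $k$. For such $k$ we get $m_{k+1}\leq\rho_{k+1}=m_k/2$, so the supremum $m_k$ is attained in $[s_k,s_{k+1}]$. Using \eqref{step_low} again, $w(0,s)\geq cm_k\geq2c^2\rho_k$ for $s\in[s_{k+1},s_{k+2}]$. Thus at every large time $s'$ there is an admissible $\rho=\rho(s')$ with
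\begin{equation}\label{comparable}
2c^2\rho\leq w(0,s')\leq\rho .
\end{equation}

\medskip

\emph{Step 3: convergence.} For large $s'$, let $r=c^2\rho(s')/2$ and
\[
\tilde w(x,s)=r^{-1}w(rx,s'+s).
\]
By \eqref{comparable} and \eqref{lip}, $c^2\rho\leq w(\cdot,s')\leq\rho$ on $B_r$. Since $\rho(s')\to0$ and $g$ is asymptotically de Sitter, the restriction of $w$ to $B_{4\rho}\times[s',\infty)$ is an $\eps(s')$-flow, where $\eps(s')\to0$ as $s'\to\infty$. We apply Proposition \ref{height_est} as in Step 2, now with $\delta=1$. For each fixed $T'$ and all large $s'$, it shows that $\tilde w$ satisfies \eqref{pinched} on $B_1\times[0,T']$, with the constant $\Lambda=4C_*/c^2$, which is independent of $T'$.

Fix $L\geq1$ and $\theta\in(0,1/2]$. Choose $T_1\geq S(\Lambda,\theta)+L$ with $\Lambda e^{-nT_1}L\leq1/2$, and take $s'=\lambda-T_1$ and $T'=T_1+L$. For large $\lambda$ we have
\[
w^\lambda(x,s)=\ell^{-1}\tilde w(\ell x,T_1+s),\qquad\ell=\tilde w(0,T_1)\in[\Lambda^{-1}e^{-nT_1},\Lambda e^{-nT_1}].
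\]
By \eqref{pinched} and Theorem \ref{flat_est}, for all large $\lambda$,
\[
\Lambda^{-2}\leq e^{ns}w^\lambda\leq\Lambda^2\quad\text{and}\quad|Dw^\lambda|\leq\theta\qquad\text{on }B_L\times[-L,L].
\]
The function $w^\lambda$ solves \eqref{w_eq} for the metric with components $\hat g(w(0,\lambda)x,w(0,\lambda)\tau)$. These converge to $\eta$ in $C^\infty_{\mathrm{loc}}(\{\tau>0\})$, because $g$ is asymptotically de Sitter. As $L$ is arbitrary, (P1) shows that every sequence $\lambda_j\to\infty$ has a subsequence along which $w^{\lambda_j}$ converges in $C^\infty_{\mathrm{loc}}(\R^n\times\R)$ to a solution of $\cL w^\infty=0$ with $w^\infty(0,0)=1$. As $\theta$ is arbitrary, $Dw^\infty=0$. Hence $w^\infty=e^{-ns}$, and so $u^\lambda\to ns$.
\end{proof}

\end{document}
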